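\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Cosmic Jerk and Snap in Anisotropic Aeons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Dunajski's constraint on deceleration, jerk and snap passes from one radiation
FRW aeon to the next in Penrose's Conformal Cyclic Cosmology. We show, with no
symmetry assumptions, that it holds in both aeons, for the scalars built from the
volume element, whenever no rest mass appears at the crossover. We then find all
non-tilted radiation aeons of Bianchi types I--IX which obey the constraint.
Apart from the FRW models there is exactly one, up to scale. It is of type
VI$_{-1/9}$, and it gives an explicit crossover which is not conformally flat and
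has trace-free matter on both sides.
\end{abstract}

In Penrose's Conformal Cyclic Cosmology (CCC) \cite{penrose} the future conformal
boundary $\Sigma$ of one universe, the previous aeon, serves as the Big Bang of
another, the present aeon. Near $\Sigma$ their metrics are rescalings of a smooth
bridging metric $g$, and the reciprocal hypothesis allows us to write
\[
\hat g=b^{-2}g,\qquad \check g=b^2g,\qquad \Sigma=\{b=0\},
\]
with $b<0$ in the previous aeon. We use the signature $(-+++)$ and set Einstein's
gravitational constant to one. The matter late in the previous aeon is
trace-free, so the scalar curvature of $\hat g$ is $\hat R=4\hat\Lambda>0$. The
function $b$ is subject to the Yamabe equation, which says that the scalar
curvature $R$ of $g$ is constant. Penrose takes $R=4\hat\Lambda$, while Tod
\cite{tod} allows other values. The matter in the present aeon is then read off
from the Einstein tensor of $\check g$. It is trace-free, for a suitable
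cosmological constant $\check\Lambda$, exactly when $\check R$ is constant.
Otherwise rest mass is said to appear. We regard all three metrics, and the
conditions on them, as given on both sides of $\Sigma$. For analytic data one
side suffices.

A scale factor $a(t)$, where $t$ is proper time, has the Hubble scalar
$H=a^{-1}da/dt$ and the deceleration, jerk and snap
\[
q=-\frac{1}{aH^2}\frac{d^2a}{dt^2},\qquad
Q=\frac{1}{aH^3}\frac{d^3a}{dt^3},\qquad
X=\frac{1}{aH^4}\frac{d^4a}{dt^4}.
\]
Using the method of \cite{DG}, Dunajski \cite{D} showed that if the previous aeon
is a radiation FRW model, then the constraint
\be\label{con}
\C:=X+3(q+Q)+qQ=0
\ee
holds in both aeons. He asked for an extension to Bianchi models, and suggested
that $a$ should then come from the spatial volume element. We shall prove two
statements. The first requires no symmetry and applies to any trace-free matter.
\begin{quote}
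{\bf (A)} {\it Near a point of $\Sigma$, any two of the following conditions imply
the third:
\begin{enumerate}
\item[(i)] $R=6k$ is constant;
\item[(ii)] $\check R=4\check\Lambda$ is constant;
\item[(iii)] there are coordinates in which $g=-d\tau^2+\gamma$, the three-metric
$\gamma(\tau,x^i)$ has $\partial_\tau\det\gamma=0$, and $b=b(\tau)$.
\end{enumerate}
Under (iii) the volume scale factors of the aeons are $\hat a=|b|^{-1}$ and
$\check a=|b|$, and the conditions (i), (ii), $\hat\C=0$ and $\check\C=0$ are all
equivalent.}
\end{quote}
By a Bianchi aeon we mean a solution of the Einstein equations with
$\hat\Lambda>0$ and a radiation fluid of density $\hat\rho>0$, flowing
orthogonally to the orbits of a three-dimensional isometry group which is simply
transitive on them. We require that the volume scale factor tends to infinity and
the shear tends to zero in the future, as they must at a regular homogeneous
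crossover.
\begin{quote}
{\bf (B)} {\it For a Bianchi aeon of any type the following are equivalent:
\begin{itemize}
\item $\hat\C=0$ on some interval of time;
\item there is a spatially homogeneous $b$ for which (i) and (ii) hold;
\item $\hat g$ is an FRW metric, or is locally a constant multiple of $b^{-2}g$,
where $g$ and $b$ are given by (\ref{sol}) and (\ref{sol2}).
\end{itemize}}
\end{quote}
The exceptional bridging metric is
\be\label{sol}
g=-d\tau^2+\frac{3\,dx^2}{1+b^2}+(1+b^2)\big(e^{x}dy+F\,dx\big)^2+e^{-4x}dz^2,
\ee
where, with a prime denoting $d/d\tau$,
\be\label{sol2}
b'=\sqrt{1+\tfrac13b^2+b^4},\qquad b(0)=0,\qquad F'=\frac{2\sqrt5\,b^2}{(1+b^2)^2}.
\ee

\medskip
To prove (A) we first factorise the constraint. Put $\partial=a\,d/da$. The
definitions give $\partial H^2=-2(1+q)H^2$, $\partial q=q+2q^2-Q$ and
$\partial Q=X+(2+3q)Q$, and hence
\be\label{fact}
H^2\,\C=\partial(\partial+4)\Phi,\qquad\mbox{where}\quad
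\Phi=\frac1a\frac{d^2a}{dt^2}=-qH^2 .
\ee
Thus (\ref{con}) says that $\Phi$ is an affine function of $a^{-4}$. The
transformation law for the scalar curvature gives
\be\label{RR}
\check Rb^4=Rb^2-6b\,\Box b,\qquad
4\hat\Lambda=Rb^2+6b\,\Box b-12|\nabla b|^2 .
\ee
The sum of these equations is a form of Penrose's formula for the rest mass
\cite{penrose,MS}:
\be\label{sum}
-|\nabla b|^2=\tfrac13\hat\Lambda-\tfrac16Rb^2+\tfrac1{12}\check Rb^4 .
\ee

If (i) and (ii) hold, the right-hand side of (\ref{sum}) is a polynomial $P(b)$
with $P(0)>0$. The function $\tau=\int_0^b P^{-1/2}db$ has $|\nabla\tau|^2=-1$, so
$g=-d\tau^2+\gamma$ if the spatial coordinates are constant along $\nabla\tau$.
The first equation in (\ref{RR}) reads $\Box b=-\frac12dP/db=-b''$. As
$\Box b=b'\,\Box\tau-b''$, we find $\Box\tau=0$, which is (iii).

Now assume (iii). Then $\Box b=-b''$ and $|\nabla b|^2=-b'^2$, so $R$ and
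$\check R$ depend only on $\tau$. Differentiating (\ref{sum}) and using (\ref{RR})
gives $b^2\check R'=2R'$. By (\ref{RR}) the function $\check Rb^4$ is smooth and
vanishes on $\Sigma$, so constant values of $\check R$ on the two sides must
agree. Hence (i) and (ii) are equivalent. Since $dt=a\,d\tau$ in each aeon,
\be\label{Phi}
\hat\Phi=b'^2-bb''=\tfrac13\hat\Lambda-\tfrac1{12}\check Rb^4,\qquad
\check\Phi=-\hat a^4\hat\Phi .
\ee
By (\ref{fact}), $\hat\C=0$ if and only if $\check Rb^4=c_0+c_1b^4$ for some
constants $c_0,c_1$. Evaluating on $\Sigma$ gives $c_0=0$, so this is (ii).
Finally $\check\partial=-\hat\partial$ and $\check H^2=\hat a^4\hat H^2$, so
(\ref{fact}) and (\ref{Phi}) give the relation $\check\C=-\hat\C$ noticed in
\cite{D}. This proves (A).

The $\tau$-lines in (iii) are geodesics. Let $\hat\rho$ be the density measured
along them, and let $\hat\sigma^2=\hat\sigma_{ij}\hat\sigma^{ij}$ be the square of
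their shear. Comparing (\ref{Phi}) with the Raychaudhuri equation
\be\label{ray}
3\hat\Phi=\hat\Lambda-\hat\rho-\hat\sigma^2
\ee
shows that, when (ii) also holds, the new cosmological constant is
$\check\Lambda=\hat a^4(\hat\rho+\hat\sigma^2)$.

\medskip
We turn to (B). Scale the Bianchi aeon so that $\hat\Lambda=3$, and write it as
$\hat g=a^2(-d\tau^2+\gamma)$, where $a=-1/b$ and $\gamma(\tau)$ is left-invariant
with constant determinant. Let $S=\frac12\gamma^{-1}\gamma'$. Let $R_\gamma$ and
$G$ be the scalar curvature and the trace-free Ricci endomorphism of $\gamma$.
Then $\hat\rho=mb^4$ with $m>0$ constant, and $\hat\sigma^2=b^2|S|^2$. The
Einstein equations consist of (\ref{ray}) and
\be\label{ein}
6b'^2+b^2(R_\gamma-|S|^2)=6+2mb^4,\qquad \operatorname{div}S=0,\qquad
S'-2\frac{b'}{b}S+G=0 .
\ee
We shall need these when the Lie algebra has a two-dimensional abelian ideal. Take
an orthonormal frame with $e_2,e_3$ in the ideal. Let $B$ be the restriction of
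$\operatorname{ad}e_1$ to the ideal, and let $B_s$ be its symmetric part. The
Ricci tensor of $\gamma$ is block diagonal, with blocks
\be\label{ric}
-\tr B_s^2,\qquad \tfrac12[B,B^T]-(\tr B)B_s .
\ee
If $\tilde S$ is the block of $S$ on the ideal, then $\operatorname{div}S=0$ means
\be\label{mom}
S_{11}\tr B=\tr(\tilde SB),\qquad (B^T+\tr B)\,(S_{12},S_{13})^T=0 .
\ee

Let us check that (\ref{sol}) gives a solution. In the orthonormal frame displayed
there, $B=\sqrt{(1+b^2)/3}\,\operatorname{diag}(-1,2)$, so the type is
VI$_{-1/9}$ and
\[
R_\gamma=-2(1+b^2),\qquad G=(1+b^2)\operatorname{diag}(-1,1,0).
\]
The non-zero components of $S$ are
\[
S_{11}=-S_{22}=-\frac{bb'}{1+b^2},\qquad S_{12}=\sqrt{\frac53}\,\frac{b^2}{1+b^2},
\]
and they satisfy (\ref{mom}). Equation (\ref{sol2}) gives
\be\label{two}
b'^2+\tfrac53b^2=(1+b^2)^2,\qquad b'^2-bb''=1-b^4 .
\ee
Therefore $|S|^2=2b^2$, and both (\ref{ray}) and the first equation in (\ref{ein})
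hold with $m=1$. Allowing for the rotation of the frame, the last equation in
(\ref{ein}) becomes
\[
S_{11}'=2\frac{b'}{b}S_{11}+1+b^2-2S_{12}^2,\qquad
S_{12}'=2\Big(\frac{b'}{b}+S_{11}\Big)S_{12}.
\]
The first of these follows from (\ref{two}), and the second is immediate. So
$b^{-2}g$ is a Bianchi aeon. Its volume scale factor is given by
$6\hat a^2=\sqrt{35}\sinh2\hat t-1$.

The metric $g$ is analytic across $\Sigma$, satisfies (iii), and has
$R=R_\gamma+|S|^2=-2$. By (A) the constraint holds in both aeons and no rest mass
appears, and (\ref{sum}) gives $\check\Lambda=\hat\Lambda=3$. The electric Weyl
tensor of $g$ is the trace-free part of $\frac12(G-S')-S^2$. Its $33$ component is
$2b^2/3$, so $g$ is not conformally flat. The present aeon has no energy flux, and
its anisotropic stress is $b^{-2}(S'+2b'S/b+G)=4b'S/b^3$. Its density and
principal pressures are
\[
\check\rho=3b^{-4}-2,\qquad \check p_{1,2}=\tfrac13\check\rho\pm4b'b^{-2},\qquad
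\check p_3=\tfrac13\check\rho ,
\]
and they obey the dominant energy condition for $0<b\le\frac12$.

For FRW aeons the choice $b=-1/a$ satisfies (i) and (ii) \cite{tod}. Thus the
third condition in (B) implies the second. The second implies the first by (A).

\medskip
It remains to show that the first condition in (B) implies the third. We work with
the maximal solution of the Einstein equations, which is analytic in time. If
$\hat\C=0$ on an interval, then by (\ref{fact}) and (\ref{ray}) $\hat\sigma^2$ is
an affine function of $b^4$ there, and hence everywhere. It tends to zero with
$b$, so $\hat\sigma^2=cb^4$. If $c=0$ then $S=G=0$ and the metric is FRW. From now
on $c>0$. Integrating (\ref{ray}) and using (\ref{ein}) gives, for some constant
$k$,
\be\label{red}
b'^2=1-kb^2+\mu b^4,\qquad R_\gamma=6k-cb^2,\qquad \mu=\tfrac13(m+c).
\ee
Put $S=bW$, and place $b=0$ at $\tau=0$. Then
\be\label{W}
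|W|^2=c,\qquad G=b'W-bW' .
\ee
As $S$ is bounded, $\gamma$ tends to a metric $\gamma_0$ when $\tau\to0$.
Integrating $(W/b)'=-G/b^2$ shows that $W\to G(\gamma_0)$. So $\gamma_0$ has scalar
curvature $6k$ and is not flat. A non-flat left-invariant three-metric of type
other than IX has negative scalar curvature \cite{milnor}. Therefore $k<0$ unless
the type is IX.

Suppose first that the quartic in (\ref{red}) has no real zero. The second
fundamental form is bounded when $a$ stays in a compact subset of $(0,\infty)$, so
the solution exists for all $a>0$. We shall study the limit $a\to0$. Multiply $S$
and the structure constants of a $\gamma$-orthonormal frame by $a/\sqrt c$. The
rescaled shear $w$ is trace-free and has unit norm. Let a dot denote $d/d\ell$,
where $d\ell=\sqrt c\,d\tau/a$, and put $h=\dot a/a$ and $V=-a^2R_\gamma/c$. Then
\be\label{hV}
h^2=h_0^2+\frac{\epsilon a^2}{6}+\frac{a^4}{c},\qquad V=1+\epsilon a^2,\qquad
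h_0^2=\frac\mu c>\frac13,\qquad \epsilon=-\frac{6k}{c},
\ee
with $\epsilon>0$ unless the type is IX. All limits below are taken as
$\ell\to-\infty$, that is as $a\to0$. We shall repeatedly use the $a^2$ term in
\be\label{key}
\frac Vh=\frac1{h_0}\Big(1+\Big(1-\frac1{12h_0^2}\Big)\epsilon a^2\Big)+O(a^4).
\ee
We also use the following fact, which holds for bounded $u$ and $v$ because
$(au)\dot{}=av$:
\be\label{int}
\dot u=-hu+v\quad\Longrightarrow\quad u=\frac1a\int_0^a\frac vh\,da .
\ee

\medskip
Consider the unimodular types, which form class A. The shear and the structure
constants can be taken to be diagonal \cite{EM}. If $w_i$ and $N_i$ are their
rescaled entries and $\{i,j,l\}=\{1,2,3\}$, then
\begin{gather*}
\dot N_i=(h+2w_i)N_i,\qquad \dot w_i=-hw_i+\tfrac23V-s_i,\\
s_i=N_i(N_i-N_j-N_l),\qquad 2V=(N_i-N_j-N_l)^2-4N_jN_l .
\end{gather*}
In type IX we take all $N_i$ positive. Note that $|w_i|\le\sqrt{2/3}$, that
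$N_1N_2N_3$ is a constant multiple of $a^3$, and that
\be\label{si}
s_i^2=2VN_i^2+4N_i\,(N_1N_2N_3).
\ee

We claim that if $\liminf|N_i|=0$, then $N_i\to0$ and $w_i\to2/(3h_0)$. By
(\ref{si}), for every small $\delta_0>0$ we have $\dot w_i\ge-hw_i+\frac12$ at
those early times when $|N_i|\le\delta_0$. After $|N_i|$ enters this range, $w_i$
becomes non-negative within two units of $\ell$, and stays so while $|N_i|$
remains in the range. So $|N_i|$ cannot fall from $\delta_0$ to below
$e^{-4}\delta_0$. This shows that $N_i\to0$, and the limit of $w_i$ follows from
(\ref{int}).

Since $N_1N_2N_3\to0$, we may assume that $N_1\to0$. The bound on $w_1$ then gives
$h_0^2\ge\frac23$.

Suppose $h_0^2=\frac23$. Then $w\to(2,-1,-1)/\sqrt6$ and $1+2w_1/h\to3$, so $N_1$
and $s_1$ are $O(a^{5/2})$. By (\ref{key}) and (\ref{int}),
\[
w_1=\sqrt{2/3}\,\big(1+\tfrac7{24}\epsilon a^2+o(a^2)\big).
\]
Hence $\epsilon\le0$ and the type is IX. Now
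$(N_2-N_3)^2=2V+N_1^2-2s_1\to2$, and
\[
(w_2-w_3)\dot{}=-h(w_2-w_3)-(N_2-N_3)(N_2+N_3-N_1).
\]
At early times the last term has a fixed sign and modulus greater than one. This
contradicts $w_2-w_3\to0$.

Suppose $h_0^2>\frac23$. Then $h-w_1$ has a positive limit, and
$(N_2N_3)\dot{}=2(h-w_1)N_2N_3$ gives $N_2N_3\to0$. By the claim we may assume that
$N_2\to0$. Thus $w\to\frac2{3h_0}(1,1,-2)$, and $|w|=1$ forces $h_0^2=\frac83$. For
$i=1,2$ we have $1+2w_i/h\to\frac32$, so $N_i=O(a^{5/4})$. As $N_3^2\to2$,
equation (\ref{int}) gives $w_i=h_0/4+O(a^{5/4})$. Therefore
$N_i=K_ia^{3/2}+o(a^2)$, with constants $K_i$ which are positive in type IX. From
$\frac32w_3^2+\frac12(w_1-w_2)^2=1$ we get $w_3=-\sqrt{2/3}+o(a^2)$. On the other
hand
\[
\dot w_3=-hw_3-\tfrac43V\mp\sqrt2\,(K_1+K_2)a^{3/2}+o(a^2).
\]
By (\ref{key}) and (\ref{int}) these are compatible only if $\epsilon=0$ and
$K_1+K_2=0$. The first condition requires type IX, and the second excludes it. So
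class A gives no solution.

\medskip
In class B the kernel of $\tr\operatorname{ad}$ is a two-dimensional abelian
ideal. Use a frame adapted to it, with $e_2,e_3$ not rotating within it, and write
the rescaled $B$ and the rescaled shear as
\[
\begin{pmatrix}A+N_+&N_\times-\eta\\ N_\times+\eta&A-N_+\end{pmatrix},\qquad
\begin{pmatrix}w_1&\chi_2&\chi_3\\ \chi_2&D_+-w_1/2&D_\times\\
\chi_3&D_\times&-D_+-w_1/2\end{pmatrix},
\]
with $A>0$. Put $N=N_++iN_\times$, $D=D_++iD_\times$, $\chi=\chi_2+i\chi_3$, and
\[
\nu=|N|^2,\qquad \zeta=|\chi|^2,\qquad Z=\operatorname{Im}(D\bar N).
\]
By (\ref{ein})--(\ref{mom}), the orthonormal frame equations \cite{EM,WE} take the
form
\begin{align*}
\dot A&=(h-w_1)A,& \dot w_1&=-hw_1+\tfrac43\nu-2\zeta,\\
\dot N&=(h-w_1)N-2i\eta D,& \dot D&=-hD+2(A-i\eta)N+\chi^2,\\
\dot\eta&=(h-w_1)\eta+2Z,& \dot\chi&=(\tfrac32w_1-h)\chi-D\bar\chi,
\end{align*}
together with
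\begin{gather*}
6A^2+2\nu=V,\qquad \tfrac32w_1^2+2|D|^2+2\zeta=1,\\
2\operatorname{Re}(D\bar N)=3Aw_1,\qquad (3A-i\eta)\chi+N\bar\chi=0 .
\end{gather*}
The ratio $(\eta^2-\nu)/A^2$ is constant, so all variables are bounded as $a\to0$.
Either $\chi\equiv0$, or $\chi$ never vanishes and $\nu=9A^2+\eta^2$. In both cases
$\chi^2\bar N=-(3A+i\eta)\zeta$. We need three consequences of these equations:
\begin{align}
4\eta Z&=w_1V-h,\label{B1}\\
\nu(1-2\zeta)&=\tfrac34w_1^2V+2Z^2,\label{B2}\\
\dot Z&=-w_1Z+\big(1-\tfrac32w_1^2-2\nu-3\zeta\big)\eta .\label{B3}
\end{align}
The first comes from $\dot V=2h(V-1)$, the second from
$|D|^2\nu=\frac94A^2w_1^2+Z^2$, and the third from differentiating $D\bar N$.

Adjoin the equation $\dot a=ha$ to make the system autonomous, and let $\LL$ be the
past limit set of our solution. It is non-empty, compact and invariant, and on it
$V=1$, $h=h_0$ and $\nu\le\frac12$. Differentiating (\ref{B1}) shows that on $\LL$
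\be\label{B4}
\dot w_1=(h-2w_1)(w_1-h)+8Z^2+4\eta^2\big(1-\tfrac32w_1^2-2\nu-3\zeta\big).
\ee
We shall determine $\LL$ by examining the extrema of $A$ on it.

At a point of $\LL$ with $A=0$ we have $\nu=\eta^2=\frac12$ and $8Z^2=(w_1-h)^2$.
Equations (\ref{B4}) and (\ref{B2}) become
\[
2w_1^2-hw_1+2\zeta=-\tfrac13,\qquad 2w_1^2-hw_1+2\zeta=1-\tfrac12h^2 .
\]
They give $h^2=\frac83$ and $(w_1-h/4)^2+\zeta=0$. Thus
\be\label{nil}
A=0\quad\Longrightarrow\quad h_0^2=\tfrac83,\quad w_1=\tfrac14h_0,\quad\zeta=0 .
\ee

At a positive extremum of $A$ on $\LL$ we have $w_1=h$, so $\eta Z=0$. Equation
(\ref{B2}) gives $\nu\ge\frac34h^2$ and
\be\label{B5}
\dot w_1=\tfrac83Z^2-2\zeta\big(1-\tfrac43\nu\big).
\ee
If $\eta=0$, then comparing (\ref{B5}) with (\ref{B4}) gives
\be\label{col}
\eta=Z=\zeta=0,\qquad w_1=h_0,\qquad \nu=\tfrac34h_0^2 .
\ee
If $\eta\ne0$, then $Z=0$ and the same comparison gives
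\be\label{min}
-2\zeta\le\dot w_1\le4\eta^2(1-3h_0^2)<0 .
\ee
As $(\log A)\ddot{}=-\dot w_1$ on $\LL$, the second alternative cannot occur at a
maximum.

Suppose that $A\equiv0$ on $\LL$, so that our solution has the limits (\ref{nil}).
If $\chi\neq0$, then
\[
(\log|\chi|)\dot{}=\tfrac32w_1-h+\big(\tfrac92A^2w_1+\eta Z\big)/\nu
\;\longrightarrow\;-h_0,
\]
which would make $\chi$ unbounded. So $\chi\equiv0$, and
$\dot w_1=-hw_1+\frac23V-4A^2$. As in class A we obtain in turn $A^2=O(a^{5/4})$,
$w_1=h_0/4+O(a^{5/4})$ and $A^2=Ka^{3/2}+o(a^2)$. Eliminate $Z$ from (\ref{B2})
using (\ref{B1}), and recall that $\nu$ and $\eta^2$ differ from $V/2$ by constant
multiples of $A^2$. For some constant $\tilde K$ this yields
\[
1=\frac{3h^2}{8V^2}+2\Big(w_1-\frac h{4V}\Big)^2+\tilde Ka^{3/2}+o(a^2).
\]
The second term on the right is $o(a^2)$, so $h^2/V^2$ has no $a^2$ term. This
contradicts (\ref{key}), because $\epsilon>0$.

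Therefore the maximum of $A$ on $\LL$ is positive, and (\ref{col}) holds there. In
particular $h_0^2<\frac23$, so by (\ref{nil}) the minimum is positive too. Suppose
that (\ref{min}) holds at the minimum. Then $\zeta>0$ there, so our solution has
$\chi\ne0$, and $\eta^2=\nu-9A^2=4\nu-\frac32$ on $\LL$. At the maximum this gives
$h_0^2=\frac12$. At the minimum (\ref{B2}) then gives
$\eta^2=8\nu\zeta\ge3\zeta$, whereas (\ref{min}) gives $\eta^2\le\zeta$. This is
impossible, so (\ref{col}) holds at the minimum as well. Since (\ref{col}) fixes
the value of $A$, it follows that $A$ is constant on $\LL$ and that (\ref{col})
holds on all of $\LL$.

By (\ref{B3}) and the equation for $\dot\eta$, the pair $(\eta,Z)$ solves a
homogeneous linear system whose matrix tends to
\[
\begin{pmatrix}0&2\\ 1-3h_0^2&-h_0\end{pmatrix}.
\]
Both eigenvalues have negative real part. So at early times some positive definite
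quadratic form in $(\eta,Z)$ decreases exponentially with $\ell$. As it is bounded
in the past, $\eta\equiv Z\equiv0$. Now $\nu/V$ is constant, and so equal to
$\frac34h_0^2$. Equations (\ref{B1}) and (\ref{B2}) reduce to
\be\label{last}
w_1=\frac hV,\qquad 1-2\zeta=\frac{h^2}{h_0^2V^2}.
\ee
By (\ref{key}) we cannot have $\chi\equiv0$. Hence $\nu=9A^2$, $V=24A^2$ and
$h_0^2=\frac12$. After a constant rotation of $e_2,e_3$ we have $N=-3A$, $\chi>0$
and $D=-w_1/2$. Then $\dot\chi=(2w_1-h)\chi$, so $\chi V/a$ is constant.
Substituting (\ref{hV}) into (\ref{last}) gives
\[
2\chi^2V^2/a^2=\tfrac53\epsilon+(\epsilon^2-2/c)\,a^2,
\]
and therefore $c\,\epsilon^2=2$. The volume scale factor is defined only up to a
constant multiple, which we use to set $\epsilon=1$. Then
\[
c=2,\qquad k=-\tfrac13,\qquad m=\mu=1,\qquad \chi=\sqrt{5/6}\;a/V .
\]
The structure constants and the second fundamental form now agree at each time with
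those of the aeon (\ref{sol}), (\ref{sol2}). So the two metrics are locally
isometric.

\medskip
Finally suppose that the quartic in (\ref{red}) has a real zero. Then $k>0$ and
$k^2\ge4\mu$, and the type is IX. The limit $a\to0$ is not available, so we expand
at $\Sigma$ instead. Write the diagonal structure constants of $\gamma$ as
$n_i=n_i(0)e^{2\beta_i}>0$, where $\beta$ lies in the Euclidean plane
$\sum\beta_i=0$. Let
\[
f(\beta)=-\tfrac12R_\gamma=\tfrac14\sum_i n_i^2-\tfrac12\sum_{i<j}n_in_j ,
\]
and let $f_2$ and $f_3$ be its second and third derivatives. Then $G=\nabla f$, and
differentiating (\ref{W}) gives
\[
\beta'=bW,\qquad W''=-(f_2+k-2\mu b^2)W .
\]
The second equation is linear in $W$ with bounded coefficients, so $W'$ has a limit
at $\tau=0$. The system is regular there, and the solution extends analytically.
Put $W=sT$ with $s=\pm\sqrt c$, where $T=(\cos\theta,\sin\theta)$, and let
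$U=(-\sin\theta,\cos\theta)$. Then
\be\label{th}
\theta'^2=f_2(T,T)+k-2\mu b^2,\qquad \theta''=-f_2(T,U).
\ee
Differentiating the first equation and using the second gives
\be\label{comp}
4\theta'f_2(T,U)=b\,\big(4\mu b'-sf_3(T,T,T)\big).
\ee

We first show that $\gamma_0$ is axisymmetric. At $\tau=0$ we have
\be\label{pinch}
|G|^2=c<3\mu\le\tfrac34k^2=\tfrac1{48}R_\gamma^2 ,
\ee
so the Ricci eigenvalues lie between $R_\gamma/6$ and $R_\gamma/2$. They are equal
to $2\lambda_j\lambda_l$, where $n_i=\lambda_j+\lambda_l$. Thus the $\lambda_i$ are
positive and their ratios are less than three. If $n_1\le n_2\le n_3$, this implies
$n_3\le2n_1$. The numbers $d_i=2n_i^2-n_jn_l$ increase with $i$, and
$T_1^2\le\frac23$. Therefore
\[
f_2(T,T)=2\sum_i d_iT_i^2\ge\tfrac23(2d_1+d_2)\ge\tfrac43(n_1-n_2)^2\ge0 ,
\]
and $\omega:=\theta'(0)\ne0$. Now (\ref{comp}) gives $f_2(T,U)=0$ at $\tau=0$.
Since $T$ is parallel to $\nabla f$ there, $|G|^2$ is stationary along the level
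curve of $R_\gamma$. In terms of $E=n_1+n_2+n_3$ and the constant $\Pi=n_1n_2n_3$,
\[
|G|^2=\tfrac23R_\gamma^2-R_\gamma E^2+4\Pi E .
\]
If the $n_i$ were distinct, then $(R_\gamma,E)$ would be local coordinates on the
plane. We would get $R_\gamma E=2\Pi$ and
$|G|^2=\frac23R_\gamma^2+R_\gamma E^2$, contrary to (\ref{pinch}). So, after
relabelling and rescaling $a$, we have $n(0)=(\xi,1,1)$, and $\xi\ne1$ because
$c>0$.

Let $\beta_+$ and $\beta_-$ be coordinates along $(2,-1,-1)/\sqrt6$ and
$(0,1,-1)/\sqrt2$, and put $r=\sqrt{2/3}\,\beta_+$. Then
\[
f=\tfrac14\xi^2e^{4r}-\xi e^{r}+(2e^{-2r}-\xi e^{r})\beta_-^2+O(\beta_-^4).
\]
Subscripts $\pm$ on $f$ will denote derivatives at $\beta=0$. We may take
$\theta(0)=0$ and $s=f_+=\sqrt{2/3}\,\xi(\xi-1)$. With $\delta=f_{--}-f_{++}$ we
have
\[
k=\tfrac1{12}\xi(4-\xi),\qquad \omega^2=f_{++}+k=\tfrac1{12}\xi(31\xi-4),\qquad
\delta=\tfrac43(1-\xi)(2\xi+3).
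\]
Up to terms of order $\tau^4$,
\begin{gather*}
b=\tau-\tfrac16k\tau^3,\qquad \theta=\omega\tau-\tfrac16\omega\delta\tau^3,\qquad
\beta_+=\tfrac12s\tau^2,\qquad \beta_-=\tfrac13s\omega\tau^3,\\
f_2(T,U)=\omega\delta\tau+\tfrac16\omega
\big(5sf_{+--}-3sf_{+++}-\delta^2-4\delta\omega^2\big)\tau^3,\\
f_3(T,T,T)=f_{+++}+\tfrac12
\big(6\omega^2f_{+--}-3\omega^2f_{+++}+sf_{++++}\big)\tau^2 .
\end{gather*}
The coefficient of $\tau$ in (\ref{comp}) gives
\be\label{o1}
4\mu=4\omega^2\delta+sf_{+++}=\tfrac49\xi(1-\xi)(46\xi^2+86\xi-12).
\ee
By (\ref{pinch}) we have $128(1-\xi)^2<(4-\xi)^2<16$. So $\xi>0.6$, and the last
factor in (\ref{o1}) exceeds $50$. The inequalities $0<4\mu\le k^2$ then give
$0<3200(1-\xi)<\xi(4-\xi)^2<16$, and in particular $0.99<\xi<1$.

After eliminating $\mu$, the coefficient of $\tau^3$ in (\ref{comp}) gives
\[
\omega^2\big(38sf_{+--}-21sf_{+++}-16\delta f_{--}\big)
+3s\big(kf_{+++}+sf_{++++}\big)=0 .
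\]
On division by $\xi-1$ this becomes
\begin{multline*}
\tfrac13\omega^2\big[128(2\xi+3)(2-\xi)-152\xi(4+\xi)-28\xi^2(16\xi-1)\big]\\
+\tfrac19\xi^3\big[(4-\xi)(16\xi-1)+8(\xi-1)(64\xi-1)\big]=0 .
\end{multline*}
For $0.99<\xi<1$ we have $\omega^2>2$, and the first bracket is less than $-450$.
So the first term is less than $-300$, while the second is less than $6$. This
contradiction completes the proof of (B).

\medskip
For FRW metrics (A) reduces to the result of Dunajski \cite{D}, and agrees with the
solutions of Tod \cite{tod}, Newman \cite{newman}, and Markwell and Stevens
\cite{MS}. The FRW duality was extended to other fluids in \cite{MN,CLS}. Beyond
FRW, Tod \cite{tod} expanded the present aeon in powers of time and found that its
matter is trace-free in the first two orders, and Nurowski \cite{nurowski} treated
a spherical wave by power series. Statements (A) and (B) concern the vanishing of
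the trace to all orders. Kopi\'nski \cite{kop} showed that the conformal factor
depends only on time if both metrics have anisotropic fluid sources of a special
form. L\"ubbe \cite{lubbe} obtained trace-free matter on both sides by a different
prescription, in which a conformal scalar field fixes the conformal factor. The use
of scale-invariant variables and limit sets is taken from \cite{WE}, and the limits
met above are the self-similar solutions of Collins and of Collins and Stewart
described there. The exceptional models of type VI$_{-1/9}$ are studied in
\cite{UJR,HHW}, but we know of no earlier appearance of (\ref{sol}).

Gurzadyan and Penrose \cite{GP} state that the equations of CCC force rest mass to
reappear. By (A), a homogeneous conformal factor satisfying (i) and (ii) is unique
up to a constant multiple, and (\ref{sol}) has $R<0$. So (B) confirms their
statement for every Bianchi aeon other than FRW, and every homogeneous analytic
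crossover with $R\ge0$, which includes Penrose's choice $R=4\hat\Lambda$. With
Tod's prescription there is exactly one exception: in (\ref{sol}) the function $b$
is odd in $\tau$, $R$ equals the scalar curvature of $\Sigma$, and
$\check\Lambda=\hat\Lambda$, as required in \cite{tod}. We have not classified
tilted or inhomogeneous aeons. Statement (A) applies to them too, and it remains
open whether they provide further crossovers without rest mass.

\end{document}
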